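\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\grad}{\nabla}
\newcommand{\pd}{\partial}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\Ht}{\widetilde{H}^3_{1/2}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
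\newtheorem{lem}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}

\title[Stationary shallow water waves from one weighted estimate]{Stationary waves for two dimensional viscous shallow water: small and large solutions from one weighted estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stevenson and Tice constructed small and large stationary solutions, both periodic and solitary, to the forced viscous shallow water equations over an uneven bottom. We give a short proof of all four of their main theorems. Freezing the coefficients turns the system into an equation $\Xi=\kappa\cK(\Xi)$ with $\cK$ compact and analytic. One weighted energy estimate, based on Wirtinger's inequality on circles, both inverts the frozen operator and supplies the a priori bounds. The periodic and solitary cases are treated together. The argument also rules out the delocalization scenario that was left open for large solitary waves.
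\end{abstract}
\maketitle

\section{Introduction}

\subsection{The stationary shallow water equations with forcing and bathymetry}

This paper concerns time independent flows of a thin layer of viscous fluid over an uneven bottom. In the nondimensional form used by Stevenson and Tice~\cite{ST}, the equations are
\begin{equation}\label{swe}
\begin{cases}
\grad\cdot(hu)=0,\qquad h=1+\beta+\eta,\\
\grad\cdot(hu\otimes u)+Au-\grad\cdot(h\bS u)+h(G-\Delta)\grad\eta=\kappa\Phi(\eta).
\end{cases}
\end{equation}
The domain $\Gamma$ is either the torus $\T^2_L$ with periods $L=(L_1,L_2)$, which is the \emph{periodic case}, or the plane $\R^2$, which is the \emph{solitary case}. The unknowns are the horizontal velocity $u:\Gamma\to\R^2$ and the surface elevation $\eta:\Gamma\to\R$. The given function $\beta\ge0$ describes the bottom, and $h$ is the depth. The viscous stress is $\bS u=\grad u+\grad u^{\mathrm t}+2(\grad\cdot u)I$. The constants $A$ and $G$ measure drag and gravity, and the third order term comes from surface tension. The force has amplitude $\kappa\in\R$ and profile
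\begin{equation}\label{force}
\Phi(\eta)=\Omega_\phi(\eta)+\grad\big(h\,\Omega_\psi(\eta)\big)+\Omega_\tau(\eta)\grad\eta.
\end{equation}
Here $\phi$, $\psi$, $\tau$ are vector, scalar, and symmetric matrix valued data, and $\Omega_\phi(\eta)$ stands for the composition $x\mapsto\phi(x,\eta(x))$. The model is derived in~\cite[Appendix B]{ST}.

When $\kappa=0$, the rest state $(u,\eta)=0$ is a solution. One asks whether it persists under small forces, and what becomes of it as the amplitude of a fixed profile grows.

\subsection{Previous work}

Both questions were answered in~\cite{ST}, and we know of no other proof of those results. The method there is to rewrite~\eqref{swe} as a semilinear system, in one way on the torus and in another on the plane, and then to apply the analytic global implicit function theorem of Chen, Walsh, and Wheeler~\cite{CWW}. That theorem builds on work of Dancer~\cite{Dancer} and Buffoni and Toland~\cite{BT}. On the plane, \cite{ST} also develops a product, composition, and multiplier theory for weighted spaces. Its a priori bounds pass through $L^q$ estimates and an iteration on the weight.

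The study of forced steady waves in viscous free boundary fluids was begun by Leoni and Tice~\cite{LT}, and small traveling waves for the shallow water system are treated in~\cite{STtrav}. Large periodic waves have been constructed for Darcy flow by Nguyen~\cite{Nguyen}, Brownfield and Nguyen~\cite{BN}, and Nguyen and Stevenson~\cite{NS}. For the Navier--Stokes equations they have been constructed by Banihashemi and Nguyen~\cite{BaN} and Abraham and Wheeler~\cite{AW}.

\subsection{Main results, discussion, and outline}

The four theorems below contain Theorems 1--4 of~\cite{ST} and carry the same numbers. All references to~\cite{ST} are to its arXiv version.

\subsubsection{Data technicalities}

As in~\cite{ST}, each datum is a real analytic function of the height variable with values in a space of functions on $\Gamma$, and the composition is defined by
\begin{equation}\label{cauchy}
\Omega_\phi(\eta)=\frac{1}{2\pi i}\oint_\gamma(z-\eta)^{-1}\phi(z)\,dz.
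\end{equation}
The contour $\gamma$ winds once around the closure of the range of $\eta$, inside a region to which $\phi$ extends holomorphically.

For large solutions the data are defined on $(-a_\beta,\infty)$, where $a_\beta=1+\sup\beta$. This interval contains the closure of the range of every bounded $\eta$ with $\inf h>0$. For small solutions we fix a bounded open rectangle $\mathcal R\subset\mathbb C$, centered at $0$, with sides parallel to the axes. If $\mathcal Y$ is a real Banach space, then $\bA(\mathcal Y)$ denotes the space of continuous maps from $\overline{\mathcal R}$ to the complexification of $\mathcal Y$ that are holomorphic in $\mathcal R$ and $\mathcal Y$-valued on the real axis. It carries the supremum norm.

\subsubsection{Results for periodic functions}

In the periodic case we always assume that
\begin{equation}\label{hypP}
A>0,\qquad G\ge0,\qquad\beta\in H^2(\T^2_L),\qquad\min\beta=0.
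\end{equation}
Let $\mathring H^3$ be the mean zero subspace of $H^3$, and put $\bY(\T^2_L)=\bA(L^2)\times\bA(H^1)\times\bA(L^2)$.

\begin{mainthm}[Proved in Section~\ref{sec:small}]\label{T1}
Assume~\eqref{hypP}. There are open balls $B_{\mathrm{data}}\subset\bY(\T^2_L)$ and $B_{\mathrm{soln}}\subset H^2\times\mathring H^3$, centered at the origin, such that for each $(\phi,\psi,\tau)\in B_{\mathrm{data}}$ exactly one $(u,\eta)\in B_{\mathrm{soln}}$ solves~\eqref{swe} with $\kappa=1$. This solution is a real analytic function of the data.
\end{mainthm}

We call a continuous curve \emph{locally analytic} if it has a real analytic reparametrization near each of its points.

\begin{mainthm}[Proved in Section~\ref{sec:large}]\label{T2}
Assume~\eqref{hypP}, and let $(\phi,\psi,\tau):(-a_\beta,\infty)\to L^2\times H^1\times H^1$ be real analytic. There is a continuous, locally analytic curve
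\[
\R\ni s\mapsto(u(s),\eta(s),\kappa(s))\in H^2\times\mathring H^3\times\R
\]
of solutions to~\eqref{swe} with $\inf h>0$ that passes through the origin at $s=0$ and satisfies
\begin{equation}\label{blowup}
\lim_{|s|\to\infty}\Big[\norm{\eta(s)}_{L^\infty}+\frac{1}{\inf(1+\beta+\eta(s))}+|\kappa(s)|\Big]=\infty.
\end{equation}
\end{mainthm}

\subsubsection{Results for solitary functions}

Let $\jb{x}=(1+|x|^2)^{1/2}$. We write $f\in L^p_\del$ if $\jb{x}^\del f\in L^p(\R^2)$, and $f\in H^k_\del$ if $\pd^\alpha f\in L^2_\del$ for all $|\alpha|\le k$. The surface belongs to
\[
\Ht=\{\eta\in L^4(\R^2):\grad\eta\in H^2_{1/2}\},\qquad\norm{\eta}_{\Ht}=\norm{\grad\eta}_{H^2_{1/2}}.
\]
Put $\bY(\R^2)=\bA(L^2_{1/2})\times\bA(H^1_{1/2})\times\bA(L^2_{1/2})$. In the solitary case we always assume that
\begin{equation}\label{hypS}
A>0,\qquad G>0,\qquad\grad\beta\in H^1_\sigma\text{ for some }\sigma\in(0,1),\qquad\inf\beta=0.
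\end{equation}

\begin{mainthm}[Proved in Section~\ref{sec:small}]\label{T3}
Assume~\eqref{hypS}. There are open balls $B_{\mathrm{data}}\subset\bY(\R^2)$ and $B_{\mathrm{soln}}\subset H^2_{1/2}\times\Ht$, centered at the origin, such that for each $(\phi,\psi,\tau)\in B_{\mathrm{data}}$ exactly one $(u,\eta)\in B_{\mathrm{soln}}$ solves~\eqref{swe} with $\kappa=1$. This solution is a real analytic function of the data.
\end{mainthm}

\begin{mainthm}[Proved in Section~\ref{sec:large}]\label{T4}
Assume~\eqref{hypS}, and let $(\phi,\psi,\tau):(-a_\beta,\infty)\to L^2_{1/2}\times H^1_{1/2}\times H^1_{1/2}$ be real analytic. There is a continuous, locally analytic curve
\[
\R\ni s\mapsto(u(s),\eta(s),\kappa(s))\in H^2_{1/2}\times\Ht\times\R
\]
of solutions to~\eqref{swe} with $\inf h>0$ that passes through the origin at $s=0$ and satisfies~\eqref{blowup}.
\end{mainthm}

In~\cite[Theorem 4]{ST} the bracket in~\eqref{blowup} contains the additional term $\min\{\norm{u(s)}_{L^q},\norm{\eta(s)}_{L^r}\}$, with $4/3<q<2$ and $4\le r<\infty$. That term allows the waves to spread out while the other three stay bounded, and the authors leave open whether it is needed. Theorem~\ref{T4} shows that it is not, and it implies their statement because the term is nonnegative. Our hypotheses are also slightly weaker: in~\cite{ST} the bathymetry is smooth, and for large solutions $\tau$ takes values in a space of bounded functions.

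\subsubsection{Discussion of techniques}

We use the discharge $m=hu$ as an unknown and leave the system quasilinear. If the depth and the transporting field are frozen, then~\eqref{swe} is a linear Stokes system with drag and with pressure $p=(G-\Delta)\eta$. Its solution is smoother and better localized than its coefficients need to be. Solving it therefore defines a compact analytic map $\cK$, and~\eqref{swe} becomes $\Xi=\kappa\cK(\Xi)$ for $\Xi=(m,\eta)$.

The main task is to estimate the frozen system in $L^2_\del(\R^2)$ for $\del\le1/2$. We would like to multiply it by $\rho u$, where $\rho$ is radial and grows like $|x|^{2\del}$. Since $\grad\rho$ is bounded, the commutators with viscosity and transport are controlled by the unweighted energy. The pressure does not drop out, however, because $\rho m$ is not solenoidal. We repair this by adding a field tangent to the circles $|x|=r$. By Wirtinger's inequality, the correction uses up at most the fraction $\del\sup h/\inf h$ of the drag term, and only the values of $h$ outside a large ball matter.

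The a priori bound on the plane comes from using this estimate twice. A small $\del$ is admissible as soon as $h$ and $1/h$ are bounded, and it gives a uniform rate of decay for $\eta$. Then $h$ is nearly constant outside a ball of controlled radius, so $\del=1/2$ is admissible too.

Several ideas are borrowed. From~\cite{ST} we take the discharge variable, the definition~\eqref{cauchy}, the appeal to~\cite{CWW}, and the unweighted estimates, namely identity~\eqref{primitive} and the first two steps of Proposition~\ref{prop:apriori}. The second of those steps is akin to the estimate of Bresch, Desjardins, and Lin~\cite{BDL}. Freezing coefficients goes back to Leray and Schauder~\cite{LS} and has been used for Darcy waves in~\cite{NS}. Wirtinger's inequality on circles is the tool with which Piccinini and Spagnolo~\cite{PS} found sharp H\"older exponents for planar elliptic equations. Building solenoidal test fields from a stream function is classical; see~\cite{Galdi}.

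No result of~\cite{ST} is used. Apart from textbook facts we quote two general theorems: the continuation theorem that~\cite{ST} also uses (Theorem~\ref{thm:gift}), and the weighted Mikhlin theorem (Theorem~\ref{thm:mikhlin}).

\subsubsection{Outline}

Section~\ref{sec:weighted} contains three facts about the function spaces. Section~\ref{sec:linear} proves the weighted estimate, and Section~\ref{sec:fixed} constructs $\cK$. Section~\ref{sec:global} produces the solution curve and the a priori bound. The main theorems are deduced in Section~\ref{sec:conclusions}. Appendix~\ref{app} records what we need about compositions and multipliers.

\subsection{Conventions of notation}

To treat the two cases together, on the torus we set $\jb{x}=1$ and $\Ht=\mathring H^3$. Target spaces are omitted, and integrals are over $\Gamma$ unless marked otherwise. Constants implied by $\lesssim$ may depend on $\Gamma$, $A$, $G$, $\beta$, the weight exponent, and any parameters named in context. On the torus, a \emph{gradient} is the gradient of a periodic function. On the plane, $B_r$ is the disk of radius $r$ about the origin, $(e_r,e_\theta)$ is the polar frame, and $\grad^\perp=(-\pd_2,\pd_1)$. The bounded continuous functions are denoted by $C_b$.

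By the Leibniz rule, $\norm{f}_{H^k_\del}$ is equivalent to $\norm{\jb{x}^\del f}_{H^k}$. Hence Sobolev's inequalities hold with weights. In particular $H^1_\del\emb L^p_\del$ for $2\le p<\infty$. Since $H^{3/2}\emb L^\infty\cap W^{1,4}$, interpolation also gives
\begin{equation}\label{interp}
\norm{f}_{L^\infty_\del}+\norm{\grad f}_{L^4_\del}\lesssim\norm{f}_{L^2_\del}^{1/4}\norm{f}_{H^2_\del}^{3/4}.
\end{equation}

\section{Analysis in weighted spaces}\label{sec:weighted}

We begin with the behavior of a function whose gradient is localized.

\begin{lem}[Behavior at infinity]\label{lem:decay}
Let $\Gamma=\R^2$, $0<\del<1$, and $\grad\zeta\in H^1_\del$. Then $\zeta$ is continuous, it has a limit $\zeta_\infty$ at infinity, and
\begin{equation}\label{decay}
|\zeta(x)-\zeta_\infty|\lesssim\jb{x}^{-\del/2}\norm{\grad\zeta}_{H^1_\del}.
\end{equation}
If $\del=1/2$, then $\zeta-\zeta_\infty\in L^4$.
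\end{lem}

\begin{proof}
Define $p>2$ by $1-2/p=\del/2$. Let $D_0=\overline{B_2}$, and let $D_j=\{2^j\le|x|\le2^{j+1}\}$ for $j\ge1$. Morrey's inequality and scaling give
\[
\osc_{D_j}\zeta\lesssim2^{j(1-2/p)}\norm{\grad\zeta}_{L^p(D_j)}\lesssim2^{-j\del/2}\norm{\grad\zeta}_{L^p_\del}.
\]
Summing the geometric series yields the limit and~\eqref{decay}.

Now let $\del=1/2$ and $\zeta_\infty=0$. Hardy's inequality $\int_0^\infty\zeta^2\,dr\le4\int_0^\infty r^2|\pd_r\zeta|^2\,dr$ along rays shows that $|x|^{-1/2}\zeta\in L^2$. Hence $\grad(\zeta^2)=2\zeta\grad\zeta\in L^1$. As $\zeta^2$ vanishes at infinity, Sobolev's inequality $\norm{\zeta^2}_{L^2}\lesssim\norm{\grad(\zeta^2)}_{L^1}$ applies.
\end{proof}

Thus on the plane every $\eta\in\Ht$ tends to zero at infinity, and $\beta$ is bounded and has a limit $\beta_\infty\ge0$. In both cases, $\eta\mapsto\grad\eta$ is an isomorphism from $\Ht$ onto the closed subspace of gradients in $H^2_{1/2}$.

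\begin{lem}[Orthogonality]\label{lem:orth}
Let $\del\ge0$. If $\grad p\in L^2_\del$ and $V\in L^2_{-\del}$ is solenoidal, then $\int\grad p\cdot V=0$.
\end{lem}

\begin{proof}
On the torus this is an integration by parts. On the plane, take $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and let $c_N$ be the mean of $p$ over $B_{2N}\setminus B_N$. The function $p_N=\chi(x/N)(p-c_N)$ has compact support, so $\int\grad p_N\cdot V=0$. Poincar\'e's inequality on the annulus gives $\norm{\grad p_N-\grad p}_{L^2_\del}\lesssim\norm{\grad p}_{L^2_\del(|x|>N)}$, which tends to zero as $N\to\infty$.
\end{proof}

The depth will be measured in the unweighted space
\[
\cB=\{h\in C_b:\grad h\in H^1\},\qquad\norm{h}_{\cB}=\norm{h}_{L^\infty}+\norm{\grad h}_{H^1}.
\]
Note that $\beta\in\cB$.

\begin{lem}[The coefficient algebra]\label{lem:algebra}
The following hold.
\begin{enumerate}
\item Multiplication is continuous from $\cB\times\cB$ to $\cB$, and from $\cB\times H^k_\del$ to $H^k_\del$ for $k=0,1,2$.
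\item The map $h\mapsto1/h$ is real analytic from $\{h\in\cB:\inf h>0\}$ to $\cB$. The norm $\norm{1/h}_{\cB}$ is bounded in terms of $\norm{h}_{\cB}$ and $1/\inf h$.
\item The embedding $H^2_{1/2}\times\Ht\emb H^1\times\cB$ is compact.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from the Leibniz rule and the embeddings $H^1_\del\emb L^4_\del$ and $H^2_\del\emb L^\infty_\del$. The bound in the second follows from $\grad^2(1/h)=2h^{-3}\grad h\otimes\grad h-h^{-2}\grad^2h$, and inversion is analytic in any unital Banach algebra.

For the third item, let $(m_n,\eta_n)$ be a bounded sequence. By Rellich's theorem, a subsequence converges in $H^1\times H^2$ on bounded sets, and then $\eta_n$ also converges uniformly on such sets. This suffices on the torus. On the plane, the $H^1$ norms of $m_n$ and $\grad\eta_n$ outside $B_N$ are $O(N^{-1/2})$, and $|\eta_n|=O(N^{-1/4})$ there by~\eqref{decay}. Both bounds are uniform in $n$.
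\end{proof}

\section{Linear analysis}\label{sec:linear}

In this section we invert the system with frozen coefficients. For $0\le\del\le1/2$ let
\[
\bE_\del=\{(m,g)\in H^2_\del\times H^2_\del:\grad\cdot m=0,\ g\text{ is a gradient}\}.
\]
Given any $h\in\cB$ with $\inf h>0$ and any solenoidal $w\in H^1$, define $\cL_{h,w}:\bE_\del\to L^2_\del$ by
\begin{equation}\label{L}
\cL_{h,w}(m,g)=w\cdot\grad u+Au-\grad\cdot(h\bS u)+h(G-\Delta)g,\qquad u=m/h.
\end{equation}
This expression is polynomial in $h$, $1/h$, and $w$. By Lemma~\ref{lem:algebra} and the embedding $H^1_\del\emb L^4_\del$, the operator is bounded and depends analytically on $(h,w)$ in the operator norm. We assume throughout the section that, for some $M\ge1$,
\begin{equation}\label{M}
1/M\le h\le M,\qquad\norm{\grad h}_{H^1}+\norm{w}_{H^1}\le M.
\end{equation}
Implicit constants may depend on $M$. In particular, $m$ and $u$ have comparable $H^k_\del$ norms for $k\le2$.

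\subsection{Principal part analysis}

Let $\bQ=\grad\Delta^{-1}\grad\cdot$ be the projection onto gradients, and let $\bP=I-\bQ$ be the projection onto solenoidal fields. They are bounded on $L^2_\del$, and $(c-\Delta)^{-1}:L^2_\del\to H^2_\del$ is bounded for $c>0$. This follows from Theorem~\ref{thm:mikhlin} on the plane and from Parseval's identity on the torus. On the torus we may also take $c=0$ when the operator acts on gradients. Consequently $\cL_{1,0}(m,g)=(A-\Delta)m+(G-\Delta)g$ is an isomorphism, with
\begin{equation}\label{flat}
\cL_{1,0}^{-1}f=\big((A-\Delta)^{-1}\bP f,\ (G-\Delta)^{-1}\bQ f\big).
\end{equation}
For variable coefficients, the same operators give an estimate up to a lower order term.

\begin{lem}[Elliptic estimate]\label{lem:elliptic}
If $(m,g)\in\bE_\del$, $u=m/h$, and $f=\cL_{h,w}(m,g)$, then
\begin{equation}\label{elliptic}
\norm{u}_{H^2_\del}+\norm{g}_{H^2_\del}\lesssim\norm{f}_{L^2_\del}+\norm{u}_{L^2_\del}.
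\end{equation}
\end{lem}

\begin{proof}
Write $(G-\Delta)g=\grad p$. Dividing the equations by $h$ gives
\[
-\Delta u-3\grad(\grad\cdot u)+\grad p=F,\qquad\grad\cdot u=-u\cdot\grad h/h,
\]
where $F=h^{-1}(f-Au-w\cdot\grad u+\bS u\grad h)$. The fields $w$ and $\grad h/h$ are bounded in $H^1$, and hence in $L^4$. So H\"older's inequality and~\eqref{interp} yield
\[
\norm{F}_{L^2_\del}+\norm{\grad(\grad\cdot u)}_{L^2_\del}\lesssim\norm{f}_{L^2_\del}+\norm{u}_{L^2_\del}^{1/4}\norm{u}_{H^2_\del}^{3/4}.
\]
Applying $\bQ$ to the first equation, we find that
\[
(G-\Delta)g=\bQ F+4\grad(\grad\cdot u),\qquad(1-\Delta)u=\bP F-\grad(\grad\cdot u)+u.
\]
Now invert $G-\Delta$ and $1-\Delta$, and absorb $\norm{u}_{H^2_\del}$ by Young's inequality.
\end{proof}

\subsection{The weighted energy estimate}

It remains to control $\norm{u}_{L^2_\del}$. The next lemma provides the test field for the plane.

\begin{lem}[Solenoidal correction]\label{lem:Z}
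Let $\Gamma=\R^2$, $0\le\del\le1/2$, $\Lambda\ge1$, and $\rho=(\Lambda^2+r^2)^\del$, where $r=|x|$. For each solenoidal $m\in H^1$ there is a field $Z$, parallel to $e_\theta$, such that $\grad\cdot(\rho m+Z)=0$ and the following hold.
\begin{enumerate}
\item $\norm{Z}_{L^2(\pd B_r)}\le r\rho'(r)\,\norm{m\cdot e_r}_{L^2(\pd B_r)}$ for every $r>0$.
\item $\norm{\grad Z}_{L^2}+\norm{Z}_{L^\infty_{-\del}}\lesssim\norm{m}_{H^1}$, with a constant depending on $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $m=\grad^\perp\Psi$, and let $\overline\Psi$ be the average of $\Psi$ over rotations about the origin. Set
\[
\Theta=\Psi-\overline\Psi,\qquad Z=\Theta\,\grad^\perp\rho.
\]
Since $\overline\Psi$ and $\rho$ are both radial,
\[
\grad\cdot(\rho m+Z)=\grad\rho\cdot\grad^\perp\Psi+\grad\Psi\cdot\grad^\perp\rho=0.
\]
On the circle $\pd B_r$, the function $\Theta$ has mean zero and tangential derivative $-m\cdot e_r$. Wirtinger's inequality therefore gives $\norm{\Theta}_{L^2(\pd B_r)}\le r\norm{m\cdot e_r}_{L^2(\pd B_r)}$, which proves the first item.

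It also gives $\norm{\Theta/r}_{L^2}\le\norm{m}_{L^2}$. Averaging does not increase the $L^2$ norm of the gradient, so $\norm{\grad\Theta}_{L^2}\le2\norm{m}_{L^2}$. As $\del\le1/2$, we have $|\grad\rho|\lesssim\jb{x}^{2\del-1}\le1$ and $|\grad^2\rho|\lesssim\jb{x}^{-1}$. Hence $\norm{\grad Z}_{L^2}\lesssim\norm{m}_{L^2}$. Finally, on $\pd B_r$,
\[
|\Theta|^2\le\Big(\int_{\pd B_r}|m|\Big)^2\le2\pi r\int_{\pd B_r}|m|^2=2\pi\int_{B_r}\grad\cdot(|m|^2x)\lesssim\jb{r}\norm{m}_{H^1}^2.
\]
Thus $|Z|\lesssim\jb{x}^{2\del-1/2}\norm{m}_{H^1}\le\jb{x}^\del\norm{m}_{H^1}$.
\end{proof}

\begin{prop}[Invertibility with frozen coefficients]\label{prop:linear}
Let $0\le\del\le1/2$ and assume~\eqref{M}. If $\Gamma=\R^2$, assume also that for some $R\ge1$
\begin{equation}\label{R}
\del\sup_{|x|\ge R}h\le\frac34\inf_{|x|\ge R}h.
\end{equation}
Then $\cL_{h,w}:\bE_\del\to L^2_\del$ is an isomorphism. The norm of its inverse is bounded by a constant that depends on $h$ and $w$ only through $M$ and $R$.
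\end{prop}

\begin{proof}
Let $(m,g)\in\bE_\del$, $u=m/h$, and $f=\cL_{h,w}(m,g)$. The first two steps show that
\begin{equation}\label{main}
\norm{u}_{H^2_\del}+\norm{g}_{H^2_\del}\lesssim\norm{f}_{L^2_\del}.
\end{equation}
Suppose that $v\in H^1_{-\del}$ and that $hv$ is solenoidal. Multiply~\eqref{L} by $v$ and integrate by parts. The term containing $g$ vanishes by Lemma~\ref{lem:orth}, and we obtain
\begin{equation}\label{weak}
\int Au\cdot v+h\bS u:\grad v+(w\cdot\grad u)\cdot v=\int f\cdot v.
\end{equation}
We will use that $\bS u:\grad u=\frac12|\grad u+\grad u^{\mathrm t}|^2+2|\grad\cdot u|^2\ge0$.

\emph{Step 1: no weight.} Take $v=u$. The transport term $\int w\cdot\grad(|u|^2/2)$ vanishes by Lemma~\ref{lem:orth}, so
\begin{equation}\label{energy}
\int A|u|^2+h\bS u:\grad u=\int f\cdot u.
\end{equation}
Thus $\norm{u}_{L^2}\lesssim\norm{f}_{L^2}$. Lemma~\ref{lem:elliptic} with $\del=0$ now gives
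\begin{equation}\label{unweighted}
\norm{u}_{H^2}+\norm{g}_{H^2}\lesssim\norm{f}_{L^2}.
\end{equation}
On the torus this is~\eqref{main}.

\emph{Step 2: the weight.} On the plane, apply Lemma~\ref{lem:Z} with $\Lambda=MR$ and take
\[
v=\rho u+Z/h.
\]
Then $hv=\rho m+Z$ is solenoidal. Since $r\rho'\le\rho$, the first item of that lemma gives $\norm{v}_{L^2_{-\del}}\lesssim\norm{u}_{L^2_\del}$. The second item and $\grad h\in L^2$ give $v\in H^1_{-\del}$. So $v$ is admissible in~\eqref{weak}.

We first bound the drag term from below. For every $r>0$,
\[
q(r):=\frac{r\rho'(r)}{\rho(r)}\cdot\frac{\max_{\pd B_r}h}{\min_{\pd B_r}h}=\frac{2\del r^2}{M^2R^2+r^2}\cdot\frac{\max_{\pd B_r}h}{\min_{\pd B_r}h}\le\frac32.
\]
This follows from~\eqref{M} when $r\le R$ and from~\eqref{R} when $r\ge R$. As $Z$ is parallel to $e_\theta$, the first item of Lemma~\ref{lem:Z} gives
\[
\Big|\int_{\pd B_r}u\cdot\frac Zh\Big|\le q(r)\rho(r)\,\norm{u\cdot e_\theta}_{L^2(\pd B_r)}\norm{u\cdot e_r}_{L^2(\pd B_r)}\le\frac34\int_{\pd B_r}\rho|u|^2.
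\]
Integrating in $r$, we find that
\begin{equation}\label{drag}
\int u\cdot v\ge\frac14\int\rho|u|^2.
\end{equation}

Next, $\rho|u|^2\in H^2$, so $\int w\cdot\grad(\rho|u|^2)=0$. The viscous and transport terms in~\eqref{weak} therefore add up to $\int\rho h\bS u:\grad u+\mathcal E$, where the first summand is nonnegative and
\[
\mathcal E=\int h\bS u:(u\otimes\grad\rho)-\tfrac12|u|^2w\cdot\grad\rho+\bS u:\grad Z+h^{-1}(w\cdot\grad u-\bS u\grad h)\cdot Z.
\]
Using the boundedness of $\grad\rho$ and the second item of Lemma~\ref{lem:Z}, we estimate
\begin{align*}
|\mathcal E|&\lesssim\norm{u}_{H^1}^2+\norm{w}_{L^2}\norm{u}_{L^4}^2+\norm{\grad u}_{L^2}\norm{\grad Z}_{L^2}
+\big(\norm{w}_{L^2}+\norm{\grad h}_{L^2}\big)\norm{\grad u}_{L^2_\del}\norm{Z}_{L^\infty_{-\del}}\\
&\lesssim\norm{u}_{H^1}\norm{u}_{H^1_\del}.
\end{align*}
Together with~\eqref{weak}, \eqref{unweighted}, and~\eqref{drag}, this shows that $\norm{u}_{L^2_\del}^2\lesssim\norm{f}_{L^2_\del}\norm{u}_{H^1_\del}$. Insert this bound into~\eqref{elliptic} and absorb $\norm{u}_{H^1_\del}$ to obtain~\eqref{main}.

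\emph{Step 3: existence.} For $0\le t\le1$, the pair $(1-t+th,\,tw)$ satisfies~\eqref{M} and~\eqref{R} with the same $M$ and $R$. The corresponding operators depend continuously on $t$ and obey~\eqref{main} uniformly. By a Neumann series, the set of $t$ for which they are invertible is open and closed. It contains $t=0$ by~\eqref{flat}, so it contains $t=1$.
\end{proof}

\section{Fixed point reformulation}\label{sec:fixed}

We now recast~\eqref{swe} as a fixed point equation. From here on $h=1+\beta+\eta$.

\subsection{The forcing}

By the chain rule in Lemma~\ref{lem:omega}, for $\eta\in\cB$ the force~\eqref{force} equals
\begin{equation}\label{expanded}
\Phi(\eta)=\Omega_\phi(\eta)+h\,\Omega_{\grad\psi}(\eta)+\Omega_\psi(\eta)\grad h+h\,\Omega_{\psi'}(\eta)\grad\eta+\Omega_\tau(\eta)\grad\eta.
\end{equation}
Here the prime denotes the derivative in the height variable.

\begin{prop}[Data map]\label{prop:data}
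The following hold.
\begin{enumerate}
\item For data as in Theorem~\ref{T2} or~\ref{T4}, the map $\Phi$ is real analytic from $\{\eta\in\cB:\inf h>0\}$ to $L^2_{1/2}$.
\item For such data and each compact interval $J\subset(-a_\beta,\infty)$, there is a constant $C_J$ such that every $\eta\in\cB$ with values in $J$ satisfies
\[
\norm{\Phi(\eta)}_{H^{-1}}\le C_J,\qquad\norm{\Phi(\eta)}_{L^2_{1/2}}\le C_J(1+\norm{\grad\eta}_{H^1}).
\]
\item For $\ep>0$ small, $\Phi(\eta)\in L^2_{1/2}$ is jointly real analytic in $\eta\in B_{\Ht}(0,\ep)$ and $(\phi,\psi,\tau)\in\bY(\Gamma)$.
\end{enumerate}
\end{prop}

\begin{proof}
In~\eqref{expanded}, the data $\phi$ and $\grad\psi$ take values in $L^2_{1/2}$, and $\psi$, $\psi'$, $\tau$ take values in $L^4_{1/2}$. Also $\grad h,\grad\eta\in H^1\emb L^4$. So Lemma~\ref{lem:omega} and H\"older's inequality give the first item and the $L^2_{1/2}$ bound. For the $H^{-1}$ bound, put $T(z)=\int_0^z\tau$. The chain rule gives $\Omega_\tau(\eta)\grad\eta=\grad\cdot\Omega_T(\eta)-\Omega_{\grad\cdot T}(\eta)$, and hence
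\begin{equation}\label{primitive}
\Phi(\eta)=\Omega_\phi(\eta)-\Omega_{\grad\cdot T}(\eta)+\grad\cdot\big(h\,\Omega_\psi(\eta)I+\Omega_T(\eta)\big).
\end{equation}
By Lemma~\ref{lem:omega}, the four compositions here are bounded in $L^2$ in terms of $J$.

In the third item, $\norm{\eta}_{L^\infty}\lesssim\ep$, so one contour inside $\mathcal R$ serves for all $\eta$. On that contour, Cauchy's estimates bound $\psi'$ in terms of $\norm{\psi}_{\bA(H^1_{1/2})}$. We now argue as for the first item. The only change is that the last term of~\eqref{expanded} is treated as a product of $\Omega_\tau(\eta)\in L^2_{1/2}$ and $\grad\eta\in H^2\emb L^\infty$.
\end{proof}

\subsection{The fixed point map}

We use a strong and a weak Banach space of pairs $\Xi=(m,\eta)$:
\begin{align*}
\bX&=\{(m,\eta)\in H^2_{1/2}\times\Ht:\grad\cdot m=0\},\\
\bX_0&=\{(m,\eta)\in H^1\times\cB:\grad\cdot m=0,\text{ and }\eta\to0\text{ at infinity if }\Gamma=\R^2\}.
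\end{align*}
By Lemma~\ref{lem:algebra}, the embedding $\bX\emb\bX_0$ is compact. The sets $U_0=\{\Xi\in\bX_0:\inf h>0\}$ and $U=U_0\cap\bX$ are open in $\bX_0$ and $\bX$, respectively. We identify $\bX$ with $\bE_{1/2}$ through $(m,\eta)\mapsto(m,\grad\eta)$, and we write $\cL_\Xi=\cL_{h,m}$.

\begin{prop}[Fixed point reformulation]\label{prop:fixed}
The following hold.
\begin{enumerate}
\item For each $\Xi\in U_0$, the operator $\cL_\Xi:\bX\to L^2_{1/2}$ is invertible, and $\Xi\mapsto\cL_\Xi^{-1}$ is real analytic on $U_0$.
\item The map $(u,\eta)\mapsto(hu,\eta)$ is real analytic, with real analytic inverse, from the set $\{\inf h>0\}\subset H^2_{1/2}\times\Ht$ onto itself.
\item A pair $(u,\eta)$ in this set solves~\eqref{swe} if and only if $\Xi=(hu,\eta)$ belongs to $U$ and
\begin{equation}\label{fixed}
\Xi=\kappa\cK(\Xi),\qquad\text{where}\quad\cK(\Xi)=\cL_\Xi^{-1}\Phi(\eta).
\end{equation}
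\item For data as in Theorem~\ref{T2} or~\ref{T4}, the map $\cK:U_0\to\bX$ is real analytic.
\end{enumerate}
\end{prop}

\begin{proof}
On the plane, $h$ tends to $1+\beta_\infty\ge1$ at infinity. Hence~\eqref{R} holds with $\del=1/2$ for large $R$. In both cases, then, Proposition~\ref{prop:linear} shows that $\cL_\Xi$ is invertible. Since $\Xi\mapsto\cL_\Xi$ and operator inversion are analytic, the first item follows. The second follows from Lemma~\ref{lem:algebra}.

If $m=hu$ is solenoidal, then $\grad\cdot(hu\otimes u)=m\cdot\grad u$. So the momentum equation in~\eqref{swe} reads $\cL_\Xi\Xi=\kappa\Phi(\eta)$, which proves the third item. The fourth follows from the first and Proposition~\ref{prop:data}.
\end{proof}

\section{Large solutions and blowup scenarios}\label{sec:global}

In this section the data are fixed as in Theorem~\ref{T2} or~\ref{T4}, and constants may depend on them. We first construct a curve of solutions to~\eqref{fixed} and then determine how it can degenerate.

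\subsection{Analytic continuation and solution curves}

We quote the following form of~\cite[Theorem B.1]{CWW}.

\begin{thm}[Analytic global implicit function theorem]\label{thm:gift}
Let $\mathscr X$ be a Banach space and $\mathcal W\subset\mathscr X\times\R$ an open set containing $(0,0)$. Let $\mathscr G:\mathcal W\to\mathscr X$ be real analytic, with $\mathscr G(0,0)=0$ and $D_1\mathscr G(0,0)$ invertible. Then the local curve of zeros through $(0,0)$ extends to a continuous, locally analytic curve of zeros $\R\ni s\mapsto(\Xi(s),\kappa(s))\in\mathcal W$ with $0\mapsto(0,0)$. Put
\[
N(s)=\norm{\Xi(s)}_{\mathscr X}+|\kappa(s)|+1/\dist\big((\Xi(s),\kappa(s)),\pd\mathcal W\big).
\]
Either the curve is a closed loop, or for each choice of sign one of the following occurs.
\begin{enumerate}[(A)]
\item $N(s)\to\infty$ as $s\to\pm\infty$.
\item There are $s_n\to\pm\infty$ such that $N(s_n)$ is bounded and $(\Xi(s_n),\kappa(s_n))$ has no subsequence converging in $\mathscr X\times\R$.
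\item There are $s_n\to\pm\infty$ such that $(\Xi(s_n),\kappa(s_n))$ converges to a point of $\mathcal W$ at which $D_1\mathscr G$ is not Fredholm of index zero.
\end{enumerate}
\end{thm}

The curve comes from the construction of Dancer, Buffoni, and Toland. In that construction a closed loop has a periodic parametrization, and it visits any point where $D_1\mathscr G$ is invertible at most once per period; see~\cite[Theorem 9.1.1(e),(f)]{BT}.

\begin{prop}[Curve of solutions]\label{prop:curve}
There is a continuous, locally analytic curve $\R\ni s\mapsto(\Xi(s),\kappa(s))\in U\times\R$ of solutions to~\eqref{fixed}, with $0\mapsto(0,0)$, such that
\begin{equation}\label{strong}
\lim_{|s|\to\infty}\big[\norm{\Xi(s)}_{\bX}+1/\inf h(s)+|\kappa(s)|\big]=\infty.
\end{equation}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:gift} to $\mathscr G(\Xi,\kappa)=\Xi-\kappa\cK(\Xi)$ on $\mathcal W=U\times\R$, noting that $D_1\mathscr G(0,0)=I$.

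The only zero of $\mathscr G$ with $\kappa=0$ is the origin. On a closed loop, $\kappa(s)$ would therefore vanish exactly once per period, and so would never change sign. But $\kappa$ takes both signs on the local curve. Hence there is no loop.

The derivative $D\cK(\Xi):\bX\to\bX$ factors through the compact embedding $\bX\emb\bX_0$. Thus $D_1\mathscr G$ is everywhere Fredholm of index zero, which excludes (C).

Next we compare $N(s)$ with the bracket in~\eqref{strong}. Let $\Xi\in U$ and $\ep=\inf h$. The function $\inf h$ is Lipschitz on $\bX$, so $\ep\lesssim\dist(\Xi,\pd U)$. If $\ep\le1/2$, then the depth associated with $(1+2\ep)\Xi$ is $(1+2\ep)h-2\ep(1+\beta)$, whose infimum is at most $2\ep^2-\ep\le0$. In that case $\dist(\Xi,\pd U)\le2\ep\norm{\Xi}_{\bX}$. Hence $N$ is bounded along a sequence if and only if the bracket is.

Along such a sequence, after passing to a subsequence, $\kappa(s_n)$ converges and $\Xi(s_n)$ converges in $\bX_0$ to a point of $U_0$. Since $\cK:U_0\to\bX$ is continuous, $\Xi(s_n)=\kappa(s_n)\cK(\Xi(s_n))$ converges in $\bX$. This excludes (B). So (A) holds in both directions, and~\eqref{strong} follows.
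\end{proof}

\subsection{A priori estimates}

The next result removes the strong norm from~\eqref{strong}.

\begin{prop}[A priori bound]\label{prop:apriori}
For each $K\ge1$ there is a constant $C_K$ with the following property. If $(\Xi,\kappa)\in U\times\R$ solves~\eqref{fixed} and
\begin{equation}\label{K}
\norm{\eta}_{L^\infty}+1/\inf h+|\kappa|\le K,
\end{equation}
then $\norm{\Xi}_{\bX}\le C_K$.
\end{prop}

\begin{proof}
Implicit constants may depend on $K$. By~\eqref{K}, both $h$ and $1/h$ are bounded, and $\eta$ takes values in $J=[1/K-a_\beta,K]$. Proposition~\ref{prop:data} gives $\norm{\Phi(\eta)}_{H^{-1}}\lesssim1$. Let $u=m/h$.

\emph{Step 1: the velocity.} We have $\int\bS u:\grad u=\int|\grad u|^2+3|\grad\cdot u|^2$, and the integrand on the left is nonnegative. So~\eqref{energy}, with $f=\kappa\Phi(\eta)$, gives $\norm{u}_{H^1}^2\lesssim\norm{u}_{H^1}$. Hence $\norm{u}_{H^1}\lesssim1$.

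\emph{Step 2: the surface.} By Step 1 and $H^1\emb L^4$, the field
\[
h(G-\Delta)\grad\eta=\kappa\Phi(\eta)-Au+\grad\cdot(h\bS u-hu\otimes u)
\]
is bounded in $H^{-1}$. Pair it with $\grad\eta/h$, and use Poincar\'e's inequality in the periodic case. This gives
\[
\norm{\grad\eta}_{H^1}^2\lesssim\int G|\grad\eta|^2+|\grad^2\eta|^2\lesssim\norm{\grad\eta/h}_{H^1}\lesssim\norm{\grad\eta}_{H^1}+\norm{\grad\eta}_{L^4}^2.
\]
The identity $\int|\grad\eta|^4=-\int\eta\,\grad\cdot(|\grad\eta|^2\grad\eta)$ shows that $\norm{\grad\eta}_{L^4}^2\lesssim\norm{\eta}_{L^\infty}\norm{\grad^2\eta}_{L^2}$. Hence $\norm{\grad\eta}_{H^1}\lesssim1$.

\emph{Step 3: the strong norm.} By the first two steps and Lemma~\ref{lem:algebra}, the pair $(h,w)=(h,m)$ satisfies~\eqref{M} with $M=M(K)$. By Proposition~\ref{prop:data},
\[
\cL_{h,m}(m,\grad\eta)=\kappa\Phi(\eta),\qquad\norm{\kappa\Phi(\eta)}_{L^2_{1/2}}\lesssim1.
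\]
On the torus, Proposition~\ref{prop:linear} completes the proof.

On the plane, condition~\eqref{R} holds with $\del=1/(2M^2)$ and $R=1$. For this $\del$, Proposition~\ref{prop:linear} gives $\norm{\grad\eta}_{H^2_\del}\lesssim1$, and then Lemma~\ref{lem:decay} gives $|\eta(x)|\lesssim\jb{x}^{-\del/2}$. So there is $R=R(K)$ such that
\[
|h(x)-(1+\beta_\infty)|\le1/5\qquad\text{for }|x|\ge R.
\]
Outside $B_R$ we then have $\sup h\le\frac32\inf h$, which is~\eqref{R} with $\del=1/2$. A second application of Proposition~\ref{prop:linear} gives $\norm{\Xi}_{\bX}\lesssim1$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

It remains to deduce the main theorems.

\subsection{Small solutions}\label{sec:small}

\begin{proof}[Proof of Theorems~\ref{T1} and~\ref{T3}]
Write $\mathsf d=(\phi,\psi,\tau)$, and let $\Phi(\eta;\mathsf d)$ be the corresponding force. By the third item of Proposition~\ref{prop:data} and the first item of Proposition~\ref{prop:fixed}, the map
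\[
(\Xi,\mathsf d)\mapsto\Xi-\cL_\Xi^{-1}\Phi(\eta;\mathsf d)\in\bX
\]
is real analytic near the origin of $\bX\times\bY(\Gamma)$. For $\mathsf d=0$ it is the identity. By the analytic implicit function theorem there is $\ep>0$ such that, for all small $\mathsf d$, the map has exactly one zero $\Xi(\mathsf d)\in B_{\bX}(0,\ep)$. This zero is analytic in $\mathsf d$, and $\Xi(0)=0$.

Choose $B_{\mathrm{soln}}$ so small that its members satisfy $\inf h>0$ and $\norm{(hu,\eta)}_{H^2_{1/2}\times\Ht}<\ep$. By continuity, choose $B_{\mathrm{data}}$ so small that for $\mathsf d\in B_{\mathrm{data}}$ the pair $(m/h,\eta)$ associated with $\Xi(\mathsf d)$ lies in $B_{\mathrm{soln}}$. By the second and third items of Proposition~\ref{prop:fixed}, this pair is analytic in $\mathsf d$ and is the only solution in $B_{\mathrm{soln}}$.
\end{proof}

\subsection{Large solutions}\label{sec:large}

\begin{proof}[Proof of Theorems~\ref{T2} and~\ref{T4}]
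Take the curve of Proposition~\ref{prop:curve} and set $u(s)=m(s)/h(s)$. By Proposition~\ref{prop:fixed}, $s\mapsto(u(s),\eta(s),\kappa(s))$ is a continuous, locally analytic curve of solutions to~\eqref{swe} with $\inf h>0$, and it passes through the origin at $s=0$. If~\eqref{blowup} failed, then~\eqref{K} would hold for some $K$ along a sequence with $|s_n|\to\infty$. Proposition~\ref{prop:apriori} would then bound $\norm{\Xi(s_n)}_{\bX}$, contradicting~\eqref{strong}.
\end{proof}

\appendix
\section{Tools from analysis}\label{app}

\subsection{Analytic composition}

A real analytic Banach-valued function on an open interval extends holomorphically to a complex neighborhood of that interval. So the following lemma applies to all of our data.

\begin{lem}[Composition operators]\label{lem:omega}
Let $J\subset\R$ be a compact interval, and let $\gamma$ be a rectangular contour around $J$ that is symmetric about the real axis. Let $\phi$ be holomorphic on and inside $\gamma$, with values in the complexification of $L^p_\del$, and real on the real axis. The following hold for $\eta\in C_b$ with values in $J$.
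\begin{enumerate}
\item Formula~\eqref{cauchy} defines a real function $\Omega_\phi(\eta)$ that does not depend on the choice of contour, and $\norm{\Omega_\phi(\eta)}_{L^p_\del}\le C(J,\gamma)\max_\gamma\norm{\phi}_{L^p_\del}$.
\item Near each such $\eta$, the map $(\eta,\phi)\mapsto\Omega_\phi(\eta)\in L^p_\del$ is real analytic for the norms $\norm{\eta}_{L^\infty}$ and $\max_\gamma\norm{\phi}_{L^p_\del}$.
\item If $\phi$ is holomorphic with values in $H^1_\del$ and $\eta\in\cB$, then $\pd_j\Omega_\phi(\eta)=\Omega_{\pd_j\phi}(\eta)+\Omega_{\phi'}(\eta)\,\pd_j\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $z\mapsto(z-\eta)^{-1}$ is holomorphic off $J$ with values in the complexification of $C_b$. On $\gamma$ its norm is at most $1/d$, where $d=\dist(\gamma,J)$. This gives the bound. Independence of the contour follows from Cauchy's theorem, and reality follows from $\phi(\bar z)=\overline{\phi(z)}$. For $\norm{\zeta}_{L^\infty}<d$, the geometric series gives
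\[
\Omega_\phi(\eta+\zeta)=\sum_{n\ge0}\frac{\zeta^n}{2\pi i}\oint_\gamma(z-\eta)^{-n-1}\phi(z)\,dz.
\]
The $n$th term is linear in $\phi$, and its norm is at most $C(\norm{\zeta}_{L^\infty}/d)^n\max_\gamma\norm{\phi}_{L^p_\del}$. This proves the second item.

For the third item, note that
\[
\pd_j\big[(z-\eta)^{-1}\phi(z)\big]=(z-\eta)^{-1}\pd_j\phi(z)+(z-\eta)^{-2}\phi(z)\,\pd_j\eta,
\]
and that the right side is continuous in $z\in\gamma$ with values in $L^2_\del$. Integrate over $\gamma$. An integration by parts in $z$ gives $\oint_\gamma(z-\eta)^{-2}\phi(z)\,dz=\oint_\gamma(z-\eta)^{-1}\phi'(z)\,dz$, and the formula follows.
\end{proof}

\subsection{Fourier multipliers in weighted spaces}

For $0\le\del<1$, the weight $\jb{x}^{2\del}$ belongs to the Muckenhoupt class $A_2(\R^2)$. The next statement is therefore a case of the classical weighted multiplier theorem; see~\cite[Theorem 1]{KW}, or~\cite[V.4.2 and VI.4.4]{Stein}.

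\begin{thm}[Weighted Mikhlin theorem]\label{thm:mikhlin}
Let $0\le\del<1$. If $\mu\in C^\infty(\R^2\setminus\{0\})$ satisfies $|\pd^\alpha\mu(\xi)|\le C_\alpha|\xi|^{-|\alpha|}$ for all $\alpha$, then the Fourier multiplier $\mu(D)$ is bounded on $L^2_\del(\R^2)$.
\end{thm}

We use it only for the symbols $\xi_j\xi_k/|\xi|^2$ and $\xi^\alpha/(c+|\xi|^2)$, where $c>0$ and $|\alpha|\le2$.

\end{document}
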